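\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eop}{\hfill $\Box$\medskip}

\title{Parallel chords and 4-period orbits in outer billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Tumanov and Zharnitsky that
the 4-period orbits of an outer billiard fill no open set unless four corners
of the boundary are the vertices of a parallelogram. The proof only compares
directions of chords. It applies to every convex boundary and also gives
measure zero.
\end{abstract}

\section{Introduction}

The question of how many periodic orbits a billiard can have owes much of its
interest to spectral theory. Ivrii \cite{ivrii} proved the two-term Weyl
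asymptotics for the Laplacian under the assumption that periodic billiard
orbits have measure zero. For planar billiards this assumption was verified
for period three by Rychlik \cite{rychlik} and for period four by Glutsyuk and
Kudryashov \cite{gk}.

The same question can be asked about the outer billiard, a system due to
B.~Neumann and made widely known by Moser \cite{moser}. Let $K\subset\R^2$ be
a compact convex set with interior points, and let $\Gamma$ be its boundary.
Supporting lines will always be oriented so that $K$ is on their left. Exactly
two of them pass through an exterior point $z$: the {\em outgoing} line, which
runs from $z$ towards $K$, and the {\em incoming} line, which runs from $K$
towards $z$. If the outgoing line meets $K$ in a single point $\zeta$, the
outer billiard map is $P(z)=2\zeta-z$; otherwise $P(z)$ is not defined. We call
$z$ a {\em 4-period point} if $P^4(z)$ is defined and equals $z$. A {\em
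corner} is a point of $\Gamma$ with more than one supporting line. For
piecewise smooth curves this is the usual notion.

Genin and Tabachnikov \cite{gt} showed that smooth strictly convex outer
billiards have no open sets of 3-period orbits. Period four was settled for
piecewise smooth curves by Tumanov and Zharnitsky \cite{tz}, by means of
exterior differential systems and a computer calculation. Tumanov
\cite{tumanov} later found a much shorter proof in the same framework. It
describes the integral elements by a rank condition on a matrix and relates
the entries of that matrix to the curvature of $\Gamma$.

The work closest to ours is that of Sharipova \cite[Section 2.1]{sharipova}.
For smooth curves of positive curvature, she proved that at most one 4-period
orbit touches $\Gamma$ at a given point, and deduced measure zero from Fubini's
theorem. She compares two orbits with a common tangent line, observes that their
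midpoints form two inscribed parallelograms with nested angles at a common
vertex, and rules this out by a computation in coordinates. She also remarks
that for nearby orbits the contradiction is visible in the figure. Her
hypotheses exclude corners and points of zero curvature, so her result does not
contain that of \cite{tz}.

In this article we give a short proof of the full theorem, and drop the
assumption of piecewise smoothness.

\begin{theo}\label{theo:main}
Let $\Gamma\subset\R^2$ be any convex closed curve. If $\Gamma$ does not have
four corners at the vertices of a parallelogram, then the set of 4-period
points of its outer billiard has empty interior.
\end{theo}

We derive it from Theorem \ref{theo:aux} below, which concerns two orbits with
a common supporting line. The idea of comparing the midpoint parallelograms of
two such orbits is Sharipova's. The new step is the way the comparison ends.
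When one side of an orbit is lengthened, the midpoints of the two adjacent
sides can move along $\Gamma$ only in opposite directions. Whichever way the
remaining midpoint goes, two parallel sides of the parallelogram would have to
turn in opposite directions. So the midpoints do not move, and the adjacent
sides pivot about corners. This one observation replaces the computation of
\cite{sharipova} and accounts for the exceptional case of \cite{tz}. It
involves no derivatives, curvature or coordinates.

In the next section we state Theorem \ref{theo:aux} and deduce Theorem
\ref{theo:main} from it. Section \ref{sec:proof} completes the proof. Section
\ref{sec:measure} is a supplement which improves empty interior to measure
zero.

\section{Parallelograms associated with outer billiard}

Let $z_i$, $i\in\Z/4\Z$, be a 4-period orbit, so that $z_{i+1}=P(z_i)$. Denote
by $L_i$ the oriented line from $z_i$ to $z_{i+1}$, and put
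$\zeta_i=(z_i+z_{i+1})/2$. Then $K$ lies on the left of $L_i$, and
$L_i\cap K=\{\zeta_i\}$. We first record Varignon's classical theorem on
midpoints in the form we need.

\begin{prop}\label{prop:par}
The points $\zeta_{i-1}$ and $\zeta_{i+1}$ lie strictly on the left of $L_i$.
The points $\zeta_1,\zeta_2,\zeta_3,\zeta_4$ follow each other counterclockwise
along $\Gamma$ and are the vertices of a nondegenerate parallelogram:
\begin{equation}\label{eq:par}
\zeta_1+\zeta_3=\zeta_2+\zeta_4.
\end{equation}
\end{prop}
{\em Proof:}
If $\zeta_i=\zeta_{i+1}$, then $z_{i+2}=z_i$, and $K$ lies both on the left and
on the right of $L_i$, which is impossible. Thus $\zeta_{i\pm1}\ne\zeta_i$, and
the first claim follows. Consequently $z_{i+2}=2\zeta_{i+1}-z_{i+1}$ and
$z_{i-1}=2\zeta_{i-1}-z_i$ are also strictly on the left of $L_i$. So the
quadrilateral $z_1z_2z_3z_4$ is nondegenerate, convex and positively oriented,
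and hence so is $\zeta_1\zeta_2\zeta_3\zeta_4$. Both sides of (\ref{eq:par})
equal $(z_1+z_2+z_3+z_4)/2$.
\eop

We use primes for the points and lines of a second orbit.

\begin{theo}\label{theo:aux}
Suppose that two 4-period orbits have $L_1=L_1'$ and $z_1\ne z_1'$. Then
$\zeta_i=\zeta_i'$ for all $i$, and $\zeta_2$, $\zeta_4$ are corners.
\end{theo}

\noindent
{\em Proof of Theorem \ref{theo:main}:}
Suppose that all points near $z_1$ are 4-period points. Move $z_1$ slightly
along $L_1$. Its outgoing line is still $L_1$, so $\zeta_2$ and $\zeta_4$ are
corners by Theorem \ref{theo:aux}. Now move $z_1$ slightly along $L_4$ instead.
Its incoming line is still $L_4$, so the same theorem with shifted indices
shows that $\zeta_1$ and $\zeta_3$ are corners. By Proposition \ref{prop:par},
these four corners form a parallelogram.
\eop

\section{Proof of Theorem \ref{theo:aux}}\label{sec:proof}

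Since $L_1$ meets $K$ in one point, $\zeta_1'=\zeta_1$. The segments
$[z_1,z_2]$ and $[z_1',z_2']$ thus have a common midpoint. Exchanging the
orbits if necessary, we assume that the second segment is the longer one.
Order the points of $\Gamma$ counterclockwise, starting from $\zeta_1$. Then
\[
\zeta_1<\zeta_2<\zeta_3<\zeta_4,\qquad \zeta_1<\zeta_2'<\zeta_3'<\zeta_4'.
\]

\subsection{Directions of chords}

For midpoints $p<q$, taken from either orbit, let $\alpha(p,q)\in[0,2\pi)$ be
the counterclockwise angle from the direction of $L_1$ to the vector $q-p$.
We use the familiar fact that a chord of a convex curve turns counterclockwise
when its ends advance. That is, for midpoints $p<q$ and $p'<q'$,
\begin{equation}\label{eq:chord}
p\le p',\quad q\le q'\quad\Longrightarrow\quad
\alpha(p,q)\le\alpha(p',q'),
\end{equation}
with equality only if $p=p'$ and $q=q'$.

For completeness, here is the verification. Moving one end at a time, it is
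enough to show that $\alpha(p,q)<\alpha(p,s)<\alpha(q,s)$ for midpoints
$p<q<s$. Each midpoint is the only point of $K$ on some supporting line, so no
three of them are collinear. The triangle $pqs$ is therefore positively
oriented, and the vectors $q-p$, $s-p$, $s-q$ follow each other
counterclockwise in a sector of opening less than $\pi$. This sector does not
contain the direction of $L_1$. Otherwise $p$ and $s$, and with them the whole
angle $\angle pqs$, would lie at least as high above $L_1$ as $q$ does, whereas
this angle contains $\zeta_1$.

\subsection{The adjacent midpoints}

We claim that
\begin{equation}\label{eq:move}
\zeta_2\le\zeta_2',\qquad \zeta_4'\le\zeta_4.
\end{equation}
The line $L_2'$ passes through $z_2'$ and has $\zeta_1$ strictly on its left.
The point $z_2$ lies between $\zeta_1$ and $z_2'$, so it too is strictly on the
left of $L_2'$. As $\zeta_2\in K$ is on the left of $L_2'$ or on it, this line
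can meet the triangle $\zeta_1z_2\zeta_2$ only at $\zeta_2$. The triangle
contains the arc of $\Gamma$ from $\zeta_1$ to $\zeta_2$, and
$\zeta_2'\in L_2'$. Hence $\zeta_2\le\zeta_2'$. The same argument with the line
$L_4'$ and the triangle $\zeta_4z_1\zeta_1$ gives $\zeta_4'\le\zeta_4$.

\subsection{The opposite midpoint}

In the following chains, the equalities hold because opposite sides of a
parallelogram are parallel, and the inequalities come from (\ref{eq:chord})
and (\ref{eq:move}). If $\zeta_3\le\zeta_3'$, then
\[
\alpha(\zeta_2,\zeta_3)\le\alpha(\zeta_2',\zeta_3')
=\alpha(\zeta_1,\zeta_4')\le\alpha(\zeta_1,\zeta_4)
=\alpha(\zeta_2,\zeta_3).
\]
If $\zeta_3'\le\zeta_3$, then
\[
\alpha(\zeta_3',\zeta_4')\le\alpha(\zeta_3,\zeta_4)
=\pi+\alpha(\zeta_1,\zeta_2)\le\pi+\alpha(\zeta_1,\zeta_2')
=\alpha(\zeta_3',\zeta_4').
\]
In either case equality holds throughout, and so $\zeta_i'=\zeta_i$ for
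$i=2,3,4$.

Both supporting lines $L_2$ and $L_2'$ now pass through $\zeta_2\notin L_1$.
They are different, because they cross $L_1$ at the different points $z_2$ and
$z_2'$. Hence $\zeta_2$ is a corner. In the same way, $L_4$ and $L_4'$ are
different supporting lines at $\zeta_4$.
\eop

\section{Measure of the set of 4-period orbits}\label{sec:measure}

Theorem \ref{theo:aux} does not require the two orbits to be close. We can
therefore apply Fubini's theorem, as is done for smooth curves in
\cite{sharipova}.

\begin{prop}
Under the assumptions of Theorem \ref{theo:main}, the set $N$ of 4-period
points has Lebesgue measure zero.
\end{prop}
{\em Proof:}
Let $N_+$ consist of those $z_1\in N$ for which at least one of
$\zeta_2,\zeta_4$ is not a corner, and define $N_-$ similarly with
$\zeta_1,\zeta_3$. By assumption, $N=N_+\cup N_-$. Both sets are Borel. Indeed,
the domain of $P$ is the exterior of $K$ with countably many rays removed, $P$
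is continuous on it, and there are at most countably many corners.

Put $e_\theta=(\cos\theta,\sin\theta)$, $n_\theta=(\sin\theta,-\cos\theta)$ and
$h(\theta)=\max_{w\in K}\langle w,n_\theta\rangle$. The supporting line with
direction $e_\theta$ is parametrized by
\[
\Phi(\theta,t)=h(\theta)\,n_\theta+t\,e_\theta,\qquad t\in\R.
\]
Let $A$ be the Borel set of pairs $(\theta,t)\in[0,2\pi)\times\R$ such that
$\Phi(\theta,t)$ belongs to $N_+$ and its outgoing line has direction
$e_\theta$. By Theorem \ref{theo:aux}, $A$ has at most one point for each
$\theta$, so it has measure zero. Since $h$ is Lipschitz, $\Phi$ is locally
Lipschitz, and $N_+=\Phi(A)$ has measure zero as well. The set $N_-$ is treated
in the same way, with incoming lines.
\eop

\begin{rmk}
{\rm
The condition on the corners cannot be omitted. The composition of the four
point reflections in the successive vertices of a parallelogram is the
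identity, and the outer billiard about a parallelogram does have open sets of
4-period points; see \cite{tz} and \cite[Remark 5.1]{gt}.
}
\end{rmk}

\end{document}
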